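# Spinning point particles in chiral higher-spin backgrounds: a general obstruction and an exact solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the motion of a classical particle with arbitrary spin and internal degrees of freedom in a chiral higher-spin background. Using the light-cone formalism, we show that no particle of definite mass with a finite-dimensional phase space couples locally to the chiral higher-spin theory. For the Poisson contraction of this theory, a coupling requires a massless particle whose helicity is a dynamical variable. We construct such a particle with the smallest possible phase space, and find its action and all Poincaré charges in closed form, to all orders in fields.

## 1 Introduction

Interactions of massless higher-spin fields in flat space are strongly restricted by no-go theorems such as [1]. In four dimensions a local interacting theory nevertheless exists, at the price of an action that is not real in Lorentzian signature. This is the chiral higher-spin theory [2, 3]. It has a two-derivative contraction, the Poisson chiral theory [4]. Both theories contain a graviton, and in both the metric fails to be invariant under higher-spin symmetries.

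One can try to recover a geometry from the motion of probes. A point particle was coupled to free higher-spin fields at linear order by de Wit and Freedman [5], and to conformal higher-spin backgrounds by Segal [6]. Ivanovskiy and Ponomarev [7] developed the light-cone approach to this problem. They found the linear couplings of a scalar particle, one for each helicity, and asked for an action valid to all orders in chiral backgrounds.

The same authors later showed that these couplings are obstructed at second order, for massless [8] and for massive [9] scalar particles. Their analysis covers both the chiral theory and its contraction, and to our knowledge it is the strongest result available. It starts from the explicit list of scalar vertices. A particle with spin or other internal variables has infinitely many further vertices, and these could in principle cancel the obstruction.

In the present paper we treat all such particles together. We assume that the phase space is finite-dimensional, that the mass is fixed, and that the couplings are local in the sense of section 3.2. We obtain three results.

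1. In the chiral theory, every coupling is obstructed, whatever the order in fields at which it starts.
2. In the Poisson theory, a coupling requires zero mass and dynamical helicity. The phase space must then have dimension at least eight.
3. In dimension eight such a coupling exists. We give it to all orders in closed form.

Thus the negative conclusion of [8, 9] extends to all spins in the chiral theory, but it does not extend in the Poisson theory.

Several ingredients are known. The passage from light-cone constraints to on-shell amplitudes follows [9, 10]. Our use of soft limits descends from [1] and from its chiral versions [11, 12]. The Moyal structure of the chiral vertices was identified in [4, 13]. The description of the Poisson theory by a self-dual geometry with an auxiliary variable appears in various forms in [4, 13, 14], and we use the recursion operator of [15]. Free particles with unconstrained helicity are familiar from twistor models [16]. Particles in lower-spin self-dual backgrounds were studied in [17].

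The paper is organized as follows. Sections 2 and 3 introduce the fields and the particle. In section 4 we put the consistency conditions in a form that does not refer to the internal variables. Section 5 derives the first two results, and section 6 the third. We conclude in section 7. Our conventions are collected in appendix A.

## 2 The light-cone formalism and chiral higher-spin fields

### 2.1 Field equations

We take $x^+$ as time and rescale the helicity-$\lambda$ field as $\phi^\lambda=\partial_-^{-\lambda}\Phi^\lambda$. Let
$$\Box=\partial_+\partial_-+\partial_x\partial_{\bar x},\qquad \bar{\mathbb P}=\partial_x\otimes\partial_--\partial_-\otimes\partial_x .$$
With the overall coupling absorbed in the fields, the equations of motion are [3, 4]
$$\Box\phi^\lambda+\frac12\sum_{\Lambda=2,4,\dots}c_\Lambda\sum_{\lambda_1+\lambda_2=\lambda+\Lambda}\bar{\mathbb P}^\Lambda(\phi^{\lambda_1},\phi^{\lambda_2})=0,\qquad c_\Lambda=\frac{\ell^{\Lambda-2}}{(\Lambda-1)!}.\tag{2.1}$$
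The helicities run over all integers, or over all even integers. Signs for odd helicities are chosen so that all fields gravitate in the same way.

The chiral theory has $\ell\ne0$. At $\ell=0$ only $c_2=1$ survives, and we get the Poisson theory. Both theories are Poincaré invariant [3, 4]. We write $\delta_O$ for the non-linear action of a generator $O$ on the fields. The generator $J\equiv J^{x-}$ acts as
$$\delta_J\phi^\lambda=\Big(x\partial_+-x^-\partial_{\bar x}+2\lambda\frac{\partial_{\bar x}}{\partial_-}\Big)\phi^\lambda+O(\phi^2).\tag{2.2}$$

### 2.2 Plane waves

We parametrize free waves by complex numbers $a,b$ and a pair $t=(t_0,t_1)$:
$$\phi^\lambda=a^{-2\lambda}e^{k\cdot x},\qquad (k_-,k_x)=a\,(t_0,t_1),\qquad (k_{\bar x},k_+)=b\,(t_0,-t_1).\tag{2.3}$$
We also use $u=at$, $z=b/a$, $\beta=k_-$ and $u\wedge v=u_0v_1-u_1v_0$. On (2.3), the linear part of (2.2) equals $-b\,\partial/\partial a$.

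A sum of waves extends to a perturbative solution of (2.1). For two waves with parameters $(u,z_1)$ and $(v,z_2)$, the bilinear term of helicity $\lambda_1+\lambda_2-\Lambda$ is the product of the waves times
$$-c_\Lambda\frac{(u\wedge v)^\Lambda}{s_{12}},\qquad s_{12}\equiv k_1\cdot k_2=(z_1-z_2)\,u\wedge v.\tag{2.4}$$

A non-zero polynomial times $e^{K\cdot x}$ cannot solve the free equation when $K^2\neq0$. Applied order by order, this shows that a symmetry of (2.1) is determined by its linear part. It also shows that on the multi-wave solutions
$$\delta_J=\mathcal J\equiv-\sum_i b_i\frac{\partial}{\partial a_i}.\tag{2.5}$$
Indeed, the two sides give solutions of the linearized equation that agree at first order.

## 3 Point particle with internal degrees of freedom

### 3.1 Phase space and charges

By a particle we mean a finite-dimensional Poisson manifold $M$, real or complex, with functions $q_0[O]$ that obey the Poincaré algebra. The momenta are
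$$p_-=-q_0[P^+]\neq0,\qquad p_{\bar x}=-q_0[P^x],\qquad p_x=-q_0[P^{\bar x}],$$
and we require
$$-p_+\equiv q_0[P^-]=H_0=\frac{p_xp_{\bar x}+m^2/2}{p_-}\tag{3.1}$$
with constant $m$. This covers massive spinning particles, massless particles of any helicity, continuous spin, and colour.

The dynamical charges $q[P^-]$, $q[J^{x-}]$ and $q[J^{\bar x-}]$ receive corrections $q_n$ of order $n$ in the fields. The other charges are undeformed. With back-reaction removed, Poincaré invariance is the condition [7]
$$\big[q[O],q[O']\big]+\delta_{O'}q[O]-\delta_Oq[O']=q\big[[O,O']\big],\tag{3.2}$$
where the first bracket is that of $M$.

### 3.2 Locality and fake interactions

The value of $q_n[O]$ on $n$ plane waves is a function on $M$ that depends on their spatial momenta. We call it a kernel. A function is *regular* if it is smooth on $M$ and holomorphic in the wave parameters.

We call a kernel *local* if, after multiplication by a power of $\beta_1\cdots\beta_n$, it is regular in the momenta away from the zeros of a polynomial $d(\beta_1/p_-,\dots,\beta_n/p_-)$. This polynomial is independent of the helicities and is not divisible by any $\beta_i$.

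This class contains the usual vertices, which are polynomial in transverse derivatives and have inverse powers of $\partial^+$ acting on fields or their products. It also contains entire functions of derivatives, such as resummed multipole expansions. Unlike the ansatz of [7–9], it does not allow an arbitrary dependence on $\partial^+$.

For $\ell\neq0$, condition (3.2) contains infinite sums over the helicity exchanged in (2.4). We assume that, with the denominator $s_{12}$ removed, these sums converge to local functions, locally uniformly and with derivatives.

For each wave define
$$\omega(u,z)\equiv p\cdot k=u_0(p_++zp_x)+u_1(p_{\bar x}-zp_-).\tag{3.3}$$
For several waves let $\omega=\sum_i\omega_i$. We call the set $\omega=0$ the *shell*.

Suppose that the lowest-order kernel of $q[P^-]$ vanishes on the shell. Since $\omega$ has no repeated factors, the kernel is $\omega/p_-$ times a local function. It is therefore a time derivative along the free motion, and a canonical transformation removes it. As in [7], such an interaction is called *fake*.

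## 4 Constraints on interactions

### 4.1 The dynamical constraint on plane waves

Evaluate $q[P^-]$ and $q[J]$ on a multi-wave solution at $x^+=0$. Denote by $h_I$ and $j_I$ the terms that are multilinear in a set $I$ of waves, and by $K$ their total momentum. The commutators with spatial translations give
$$[h_I,p_i]=K_ih_I,\qquad [j_I,p_i]=K_ij_I+\delta_i^x\,h_I,\qquad i=-,x,\bar x.\tag{4.1}$$
Introduce two derivations of the bracket,
$$\mathsf DF=\mathcal JF+[F,q_0[J]],\qquad \mathsf EF=K_+F+[F,H_0],$$
and set $\zeta=p_{\bar x}/p_-$. From (3.1) and (4.1),
$$\mathsf Eh_I=\frac{\omega}{p_-}h_I,\qquad \mathsf Ej_I=\frac{\omega}{p_-}j_I+\zeta h_I.\tag{4.2}$$
The Poincaré algebra gives $\mathsf Dp_-=-\zeta p_-$ and $\mathsf D\omega_i=\mathsf Ds_{ij}=0$.

By (2.5), condition (3.2) for the pair $P^-,J$ reads
$$\mathsf Dh_I=\mathsf Ej_I+\sum_{I'}[j_{I'},h_{I\setminus I'}],\tag{4.3}$$
where $I'$ runs over non-empty proper subsets of $I$. If the sum vanishes, this is equivalent to $\mathsf D(p_-h_I)=\omega j_I$. In particular, for one wave the function $W_1=p_-h_1/\omega_1$ satisfies $\mathsf DW_1=j_1$ and $\mathsf EW_1=h_1$.

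For two waves, the Leibniz rule gives
$$\mathsf D[W_1,h_2]=[j_1,h_2]+[j_2,h_1]+\mathsf E[W_1,j_2].$$
Define
$$A=h_{12}-[W_1,h_2],\qquad B=j_{12}-[W_1,j_2].$$
Then (4.3) becomes $\mathsf DA=\mathsf EB$. The pair $A,B$ obeys (4.1), and hence (4.2), so $\mathsf D(p_-A)=\omega B$. Multiplying by $s_{12}\omega_1^2$ clears the exchange denominators, and we obtain
$$\mathsf DN=0\ \text{ on the shell},\qquad N\equiv p_-s_{12}\,\omega_1^2A.\tag{4.4}$$
The function $N$ is local, apart from the factors $a_i^{-2\lambda_i}$.

Let $h^\lambda(u,z)$ be the kernel of $q_1[P^-]$ on $\phi^\lambda=e^{k\cdot x}$. Write $(a,b,t)$ for the parameters of the first wave, and set $a_2=1$, $t_2=v$. By (2.4),
$$a^{2\lambda_1}h_{12}=-\frac1{z_1-z_2}\sum_\Lambda c_\Lambda(u\wedge v)^{\Lambda-1}h^{\lambda_1+\lambda_2-\Lambda}(u+v,z_{12})+\dots,\tag{4.5}$$
where $z_{12}=(z_1u_0+z_2v_0)/(u_0+v_0)$. The dots stand for the kernel of $q_2[P^-]$, which has no pole at $z_1=z_2$.

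### 4.2 Absence of soft poles

Let $N$ be a local function of two or more waves, multiplied by the factors $a_i^{-2\lambda_i}$, such that $\mathsf DN=0$ on the shell. Consider a point of the shell at which one wave has $a=b=0$ and $t_0\ne0$. Assume that the other waves have generic $\beta_i$, and that $\omega$ has a non-zero derivative with respect to one of their parameters.

Near this point we can solve $\omega=0$ for that parameter, so $a$ and $b$ are among the coordinates on the shell. By locality, $N=a^{-r}N'$ with $N'$ regular. The vector field $\mathsf D$ is tangent to the shell, has regular coefficients, and satisfies $\mathsf Da=-b$. Therefore
$$0=a^{r+1}\mathsf DN=r\,b\,N'+a\,\mathsf DN'.$$
If $r>0$, then $N'$ vanishes at $a=0$, and $r$ can be lowered by one. By induction,
$$N\ \text{is regular on the shell near}\ a=b=0.\tag{4.6}$$
The normalization $a^{-2\lambda}$ makes this a strong condition when the soft wave has large positive helicity.

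## 5 Solution of the constraints

### 5.1 Massive particles

At fixed $z$, the function $\omega(u,z)$ is linear in $u$. By (3.1) and (3.3), it vanishes for all $u$ only if $m=0$ and $z=\zeta$. We exclude this case for now.

Choose $(v_*,z)$ with $\omega(v_*,z)=0$ and generic $v_{*0}$. Take $\lambda_1=4$ and consider the curve
$$z_1=z_2=z,\qquad u=at,\qquad v=v_*-at.$$
It lies on the shell and has $s_{12}=0$, so only the pole in (4.5) contributes to $N$:
$$N=-p_-\,\omega(t,z)^2\sum_\Lambda c_\Lambda\,a^{\Lambda-6}\,(t\wedge v_*)^\Lambda\,h^{4+\lambda_2-\Lambda}(v_*,z).\tag{5.1}$$
By (4.6), the coefficient of $a^{-4}$ vanishes. Since $t$ is generic and $\lambda_2$ is arbitrary, we find for every helicity
$$h^\lambda(v,z)=0\quad\text{if}\quad\omega(v,z)=0,\quad\text{unless } m=0 \text{ and } z=\zeta.\tag{5.2}$$
For $m\ne0$ this says that $q_1$ is fake, for any value of $\ell$.

### 5.2 Massless particles

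For $m=0$ the shell of a single wave has two components:
$$\omega(u,z)=p_-\,(z-\zeta)\,\gamma(u),\qquad \gamma(u)\equiv u_0\frac{p_x}{p_-}-u_1 .$$
By (5.2), $h^\lambda=\gamma(u)f^\lambda(u,z)$ with $f^\lambda$ local. The remaining on-shell coupling is
$$\alpha^\lambda(u)\equiv f^\lambda(u,\zeta),$$
and $q_1$ is fake exactly when all $\alpha^\lambda$ vanish.

Write $e_i=z_i-\zeta$, and let $f_i,\gamma_i$ refer to the $i$-th wave. The two-wave shell is $e_1\gamma_1+e_2\gamma_2=0$. From (4.1),
$$[f_1,\gamma_2]=-\frac{v_0\gamma_1}{p_-}f_1,\qquad [f_2,\zeta]=\frac{v_0e_2}{p_-}f_2.\tag{5.3}$$
Since $a^{2\lambda_1}W_1=f_1/e_1$, it follows that
$$a^{2\lambda_1}[W_1,h_2]=\frac{\gamma_2}{e_1}[f_1,f_2]-\frac{v_0f_1f_2}{p_-e_1^2}\,(e_1\gamma_1+e_2\gamma_2).$$
On the shell the last term vanishes, and $z_1-z_2=e_1(\gamma_1+\gamma_2)/\gamma_2$. Combining this with (4.5), we get
$$a^{2\lambda_1}A=-\frac{\gamma_2}{e_1}\Big([f_1,f_2]+\sum_\Lambda c_\Lambda(u\wedge v)^{\Lambda-1}f^{\lambda_1+\lambda_2-\Lambda}(u+v,z_{12})\Big)+\dots,\tag{5.4}$$
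where the dots have no pole at $e_1=0$.

We apply (4.6) at $a=b=0$, $z_2=\zeta$, with generic $t$ and $v$, solving the shell condition for $z_2$. Let $b'=b-\zeta a=ae_1$. Then
$$s_{12}\,\omega_1^2=b'^3\,p_-^2\,\gamma(t)^2\,(t\wedge v)\,\frac{\gamma_1+\gamma_2}{\gamma_2},$$
and the coefficient of $b'^3$ is non-zero near this point. Hence $b'^3A$ is regular.

For $a\ne0$, equation (5.4) shows that $A$ has at most a simple pole in $b'$. The first two Taylor coefficients of $b'^3A$ in $b'$ therefore vanish identically, and $b'A$ is regular as well.

Now set $b'=0$, so that $z_1=z_2=z_{12}=\zeta$. There $[f_i,\zeta]=0$ by (5.3), so the substitution $z_i=\zeta$ can be made inside the bracket. Regularity of $b'A$ at $a=0$ gives
$$\big[\alpha^{\lambda_1}(at),\alpha^{\lambda_2}(v)\big]+\sum_\Lambda c_\Lambda\,(a\,t\wedge v)^{\Lambda-1}\,\alpha^{\lambda_1+\lambda_2-\Lambda}(v+at)=O(a^{2\lambda_1-1}).\tag{5.5}$$
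This is a Ward identity. It requires higher-spin transformations of the couplings to be generated by Poisson brackets on $M$.

### 5.3 The chiral theory

We now show that for $\ell\ne0$ a finite-dimensional $M$ can satisfy (5.5) only with $\alpha^\lambda=0$. We take $\lambda_1$ even, and fix a point of $M$, a generic value of $v$, and the parity of $\lambda_2$.

Let $\mathcal N$ be the space of sequences, indexed by $\lambda\in\mathbb Z$, of germs of holomorphic functions of $v$. Collect the $\alpha^\lambda$ of the chosen parity into a sequence $\alpha\in\mathcal N$, with zeros in the other places. Let $U\subset\mathcal N$ be spanned by the first derivatives of $\alpha$ along $M$, so that $\dim U\le\dim M$.

Expand the bracket in (5.5) in powers of $a$. Each term is a linear combination of these derivatives, with coefficients independent of $\lambda_2$ and $v$. So each term lies in $U$.

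To treat the sum in (5.5), define the invertible shift $(T\alpha)^\lambda=\alpha^{\lambda-1}$ and the operators
$$L_0=\partial_{v_0}+\ell Tv_1,\qquad L_1=\partial_{v_1}-\ell Tv_0,$$
$$R_0=\partial_{v_0}-\ell Tv_1,\qquad R_1=\partial_{v_1}+\ell Tv_0.$$
The sum is the $\lambda_2$ component of
$$\frac1{2\ell}\,T^{1-\lambda_1}\big(e^{a\,t\cdot L}-e^{a\,t\cdot R}\big)\alpha,\qquad t\cdot L=t_0L_0+t_1L_1 .$$
Hence, for each $n$ and each even $\lambda_1$ with $2\lambda_1-2\ge n$,
$$T^{1-\lambda_1}\big((t\cdot L)^n-(t\cdot R)^n\big)\alpha\in U.\tag{5.6}$$
The left-hand side is a polynomial in $t$, so each of its coefficients lies in $U$.

The operators satisfy
$$[L_0,L_1]=-2\ell T,\qquad [R_0,R_1]=2\ell T,\qquad [L_i,R_j]=0.$$
They make $\mathcal N$ a bimodule over the Weyl algebra $\mathcal W$ with $[y_0,y_1]=-2\ell$. The generators $(y_0,y_1)$ act from the left as $(T^{-1}L_0,L_1)$ and from the right as $(T^{-1}R_0,R_1)$.

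Symmetrized monomials span $\mathcal W$. By (5.6), every $F\in\mathcal W$ therefore obeys
$$F\alpha-\alpha F\in T^r(U+TU)\quad\text{for all sufficiently large } r.$$
A single $r$ serves for any finite-dimensional space of $F$'s. So the map $F\mapsto F\alpha-\alpha F$ has rank at most $2\dim M$. Its kernel $\mathcal Z$ is a unital subalgebra of finite codimension in $\mathcal W$.

A standard argument (compare [18]) shows that $\mathcal Z=\mathcal W$. The elements $F$ with $F\mathcal W\subset\mathcal Z$ form a right ideal $\mathcal I$ of $\mathcal W$. This ideal is the kernel of the left action of $\mathcal Z$ on the finite-dimensional space $\mathcal W/\mathcal Z$, so it has finite codimension. Taking the trace of $[y_0,y_1]=-2\ell$ on the module $\mathcal W/\mathcal I$ shows that this module is zero. Thus $\mathcal I=\mathcal Z=\mathcal W$.

In particular,
$$0=y_1\alpha-\alpha y_1=-2\ell\,T\,v_0\,\alpha,$$
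so $\alpha=0$. In the chiral theory $q_1$ is therefore fake for massless particles too.

### 5.4 The Poisson theory

For $\ell=0$ the last argument fails, but (5.5) still restricts the particle. Define positions by
$$x=-\frac{q_0[J^{x+}]}{p_-},\qquad \bar x=-\frac{q_0[J^{\bar x+}]}{p_-},\qquad x^-=\frac{q_0[J^{+-}]}{p_-}.$$
By the Poincaré algebra they are canonically conjugate to the momenta. Locally, $M$ is thus the product of the six-dimensional phase space of a scalar and an internal Poisson manifold. The helicity $\eta$ is the function on the internal factor defined by
$$q_0[J^{x\bar x}]=\bar xp_{\bar x}-xp_x-i\eta .$$

Suppose that $\eta$ has zero bracket with all functions, as it does for a particle of fixed helicity, with or without colour. The kinematical constraints are then those of [7]. They state that $e^{-k\cdot x}h^\lambda$ depends on transverse momenta only through
$$\sigma_x=p_x-\frac{p_-}{\beta}k_x=\frac{p_-\gamma(u)}{u_0},\qquad \sigma_{\bar x}=p_{\bar x}-\frac{p_-}{\beta}k_{\bar x},$$
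and that it has eigenvalue $\lambda$ under $\sigma_x\partial_{\sigma_x}-\sigma_{\bar x}\partial_{\sigma_{\bar x}}$. By locality, $h^4$ is divisible by $\sigma_x^4$. Hence $\alpha^4(at)$ is divisible by $\gamma(t)^3$.

Take $\lambda_1=4$ in (5.5) and extract the term linear in $a$. By continuity the resulting identity holds also at $\gamma(t)=0$, where the bracket vanishes. We are left with $(t\wedge v)\,\alpha^{\lambda_2+2}(v)=0$, so $q_1$ is fake.

### 5.5 Interactions that start at higher order

Let $q_1=\dots=q_{n-1}=0$ with $n\ge2$, and let $\ell$ be arbitrary. Take $n$ waves $(v_i,z_i)$ at a generic point of their shell, and let $h^{(n)}$ be the kernel of $q_n[P^-]$ there. Add a soft wave $(a,b,t)$ of helicity 2, and let $h$ be the term of $q[P^-]$ multilinear in all $n+1$ waves.

The sum in (4.3) vanishes, and the only exchange denominators in $h$ are the $s_{ij}$. So (4.6) applies to $p_-h\prod_{i<j}s_{ij}$. We solve the shell condition for a component of $v_1$, which leaves all $z_i$ as coordinates. The denominators involving the soft wave are $(b-az_i)\,t\wedge v_i$, and the others are non-zero. Putting $b=az$, we get
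$$h=\frac{G(a,az)}{a^n\prod_i(z-z_i)},\qquad G(a,b)\ \text{regular}.$$

The coefficient of $a^{-3}$ in $h$ is a rational function of $z$. Its numerator has degree at most $n-3$, and is zero if $n=2$. It therefore decays at least as $z^{-3}$, and its residues add up to zero.

By (2.4), the residue of $h$ at $z=z_i$ is
$$-a^{-3}\,(t\wedge v_i)\,h^{(n)}+O(a^{-2}).$$
Hence $(t\wedge\sum_iv_i)\,h^{(n)}=0$. For $n\geq2$ the shell is irreducible, and $\sum_iv_i$ is generically non-zero on it. Thus $h^{(n)}$ vanishes on the shell. This is the light-cone form of the equivalence principle of [1].

### 5.6 The obstruction

We have established the following.

> Consider a particle as in section 3.1, with charges that are local as in section 3.2. Let $q_n$ be their first non-zero correction, and let (3.2) hold through order $n+1$.
>
> **(a)** If $\ell\neq0$, then $q_n$ is fake.
>
> **(b)** If $\ell=0$, then $q_n$ is fake unless $n=1$, $m=0$, and the helicity has a non-zero bracket with some function on $M$. In that case $\dim M\ge8$.

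The proof uses the explicit vertices only through the pole of (2.4) at $z_1=z_2$, with the first wave of even positive helicity. It therefore applies to the $U(N)$, $O(N)$ and $USp(N)$ chiral theories [19]. One takes the first wave to be a singlet and treats each colour component of the other waves separately.

The proof is also unaffected by local vertices of the opposite chirality, which contain a factor $z_1-z_2$, and by quartic or higher vertices. So (a) holds in any local completion of the chiral theory obtained by adding such vertices.

## 6 Solution to all orders

We now set $\ell=0$ and show that the exception in (b) is realized.

### 6.1 The charges

Introduce a variable $w\neq0$ and the generating function
$$\Theta=\sum_\lambda w^{\lambda-2}\phi^\lambda .$$
Subscripts on $\Theta$ and on other spacetime functions denote derivatives. With $(f,g)\equiv f_xg_--f_-g_x$, equation (2.1) becomes Plebański's second heavenly equation [20], with $w$ as a parameter:
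$$\Box\Theta+(\Theta_x,\Theta_-)=0.\tag{6.1}$$
For given external helicities, all sums in this section are finite.

We make $w$ a coordinate of the particle, with conjugate momentum $p_w$. Define
$$\Sigma=p_-\partial_x-p_x\partial_-,\qquad Z=\frac{p_{\bar x}-\Sigma\Theta_-}{p_-},$$
where $\Sigma$ acts on fields, which are then evaluated at the position of the particle. We take the dynamical charges to be
$$\begin{aligned}
q[P^-]&=H=\frac{p_xp_{\bar x}+\Sigma^2\Theta}{p_-},\\
q[J^{\bar x-}]&=\bar xH+x^-p_x,\\
q[J^{x-}]&=xH+x^-p_{\bar x}-2Z\,wp_w-2(1+w\partial_w)\Sigma\Theta .
\end{aligned}\tag{6.2}$$
The kinematical charges are the spatial momenta and
$$\begin{aligned}
q[J^{x+}]&=-xp_-,& q[J^{+-}]&=x^-p_--wp_w,\\
q[J^{\bar x+}]&=-\bar xp_-,& q[J^{x\bar x}]&=\bar xp_{\bar x}-xp_x+wp_w.
\end{aligned}\tag{6.3}$$

To identify the free particle, make the canonical change of variables
$$w=p_-e^{i\theta},\qquad wp_w=-i\eta,\qquad x^-=X^--\frac{i\eta}{p_-}.\tag{6.4}$$
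Here $\eta$ is conjugate to $\theta$, and $X^-$ is the position defined in section 5.4. At $\Theta=0$ the charges become those of a massless scalar, plus the terms $-i\eta$ in $J^{x\bar x}$, $i\eta p_{\bar x}/p_-$ in $J^{x-}$, and $-i\eta p_x/p_-$ in $J^{\bar x-}$. These are the standard charges for helicity $\eta$, and they obey the Poincaré algebra.

### 6.2 Commutators with the Hamiltonian

Add the canonical pair $(x^+,p_+)$ and set
$$\mathcal C=p_-(p_++H)=p_+p_-+p_xp_{\bar x}+\Sigma^2\Theta .$$
On $\mathcal C=0$ we have $[F,\mathcal C]=p_-\,dF/dx^+$. Condition (3.2) for the pair $O,P^-$ is the statement $dq[O]/dx^+=\delta_OH$, with the usual explicit $x^+$ dependence restored in the charges. So we need to show
$$[q[O],\mathcal C]=\Sigma^2\,\delta_O\Theta\quad\text{on }\ \mathcal C=0.\tag{6.5}$$

Nine generators act on $\Theta$ by point transformations. They are the four translations and
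$$\begin{aligned}
J^{x+}&:\ x\partial_--x^+\partial_{\bar x},& J^{+-}&:\ x^+\partial_+-x^-\partial_-+w\partial_w+2,\\
J^{\bar x+}&:\ \bar x\partial_--x^+\partial_x,& J^{x\bar x}&:\ x\partial_x-\bar x\partial_{\bar x}-w\partial_w-2,\\
J^{\bar x-}&:\ \bar x\partial_+-x^-\partial_x .
\end{aligned}$$
The three on the left act unimodularly on the pair $(\partial_-,\partial_x)$. The two on the right rescale $\Sigma$, and the constants $\pm2$ compensate for this. All nine therefore preserve (6.1) and leave $\mathcal C$ covariant. The corresponding charges in (6.2) and (6.3) are $-\xi^Ap_A$ at $x^+=0$, where $\xi$ is the vector field of the transformation. This proves (6.5) for these generators.

For $J^{x-}$, introduce
$$\nabla_+=\partial_++(\Theta_x,\cdot\,),\qquad \nabla_{\bar x}=\partial_{\bar x}-(\Theta_-,\cdot\,).$$
These operators commute by (6.1). The linearization of (6.1) can be written in two equal forms,
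$$\partial_-\nabla_+\psi+\partial_x\nabla_{\bar x}\psi=\nabla_+\psi_-+\nabla_{\bar x}\psi_x=0.$$
Given a solution $\psi$, the first form shows that $\chi=\partial_-^{-1}\nabla_{\bar x}\psi$ obeys
$$\chi_-=\nabla_{\bar x}\psi,\qquad\chi_x=-\nabla_+\psi.\tag{6.6}$$
The second form shows that $\chi$ is again a solution. This is the recursion operator of [15].

Equation (6.1) has the scaling symmetry
$$\psi=(x^-\partial_-+x\partial_x-3-2w\partial_w)\Theta .$$
For this $\psi$, the part of $-\chi$ linear in fields is
$$\Big(-x\frac{\partial_x\partial_{\bar x}}{\partial_-}-x^-\partial_{\bar x}+(4+2w\partial_w)\frac{\partial_{\bar x}}{\partial_-}\Big)\Theta .$$
This agrees with (2.2), because $4+2w\partial_w=2\lambda$ on the helicity-$\lambda$ term. A symmetry is determined by its linear part, so $\delta_J\Theta=-\chi$ exactly.

On the particle side, write
$$\mathcal C=p_-\Pi_++p_x\Pi_{\bar x},\qquad \Pi_+=p_++\Sigma\Theta_x,\qquad \Pi_{\bar x}=p_{\bar x}-\Sigma\Theta_- .$$
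The elementary identity $[\Sigma f,\Sigma g]=\Sigma(g,f)$ gives
$$[\Sigma f,\Pi_+]=\Sigma\nabla_+f,\qquad[\Sigma f,\Pi_{\bar x}]=\Sigma\nabla_{\bar x}f,$$
$$[\Pi_+,\Pi_{\bar x}]=\Sigma\big(\Box\Theta+(\Theta_x,\Theta_-)\big)=0 .$$
On $\mathcal C=0$ we have $\Pi_{\bar x}=Zp_-$ and $\Pi_+=-Zp_x$. It follows that $[p_-,\mathcal C]=-\Sigma^2\Theta_-$ and $[\Pi_{\bar x},\mathcal C]=-Z\,\Sigma^2\Theta_-$. Hence
$$[Z,\mathcal C]=0.\tag{6.7}$$
In the same way, using (6.6),
$$[\Sigma\psi,\mathcal C]=p_-\Sigma\nabla_+\psi+p_x\Sigma\nabla_{\bar x}\psi+Z\,\Sigma^2\psi=-\Sigma^2\chi+Z\,\Sigma^2\psi.\tag{6.8}$$
Finally, let $\mathcal G=x^-p_-+xp_x-2wp_w$. Counting scaling weights gives
$$[\mathcal G,\mathcal C]=\mathcal C-\Sigma^2\psi.\tag{6.9}$$

Direct substitution shows that the last line of (6.2) equals $Z\mathcal G+\Sigma\psi$. By (6.7)–(6.9), its bracket with $\mathcal C$ on $\mathcal C=0$ is $-\Sigma^2\chi=\Sigma^2\delta_J\Theta$. This proves (6.5) for the tenth generator.

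### 6.3 The remaining commutators

The pairs $\mathcal Q[O]=(\delta_O,q[O])$ belong to a Lie algebra whose bracket has the left-hand side of (3.2) as its particle component. Let
$$\Delta(O,O')=[\mathcal Q[O],\mathcal Q[O']]-\mathcal Q[[O,O']].$$
This has only a particle component, since the field theory is invariant. It vanishes at $\Theta=0$ by section 6.1, and it vanishes when either argument is $P^-$ by section 6.2. The Jacobi identity then gives
$$[\mathcal Q[P^-],\Delta(O,O')]=\Delta([P^-,O],O')+\Delta(O,[P^-,O']).$$
Since $[P^-,[P^-,O]]=0$, three commutators with $\mathcal Q[P^-]$ annihilate $\Delta$.

Suppose that $\Delta\ne0$. Its lowest-order term, evaluated on plane waves, is a polynomial in the positions times $e^{K\cdot x}$, and it is annihilated by $\mathsf E^3$. But $\mathsf E$ multiplies the top-degree part of this polynomial by $\omega/p_-$, which is not identically zero. This is a contradiction. Hence (3.2) holds for all pairs of generators, to all orders.

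### 6.4 The action

We arrive at the following result.

> The charges (6.2), (6.3) satisfy (3.2) exactly in the Poisson chiral theory. The action is
> $$S=\int\big(p_-dX^-+p_xdx+p_{\bar x}d\bar x+\eta\,d\theta-H\,dx^+\big),$$
> $$H=\frac{p_xp_{\bar x}}{p_-}+\frac{\sigma_x^2}{p_-}\sum_\lambda\Big(\frac{p_-e^{i\theta}}{\partial^+}\Big)^{\lambda-2}\Phi^\lambda\Big(X^--\frac{i\eta}{p_-},x,\bar x\Big),\tag{6.10}$$
> where $\sigma_x=p_x-p_-\partial_x/\partial^+$. The coupling is local, and it is non-trivial for every helicity. The phase space has dimension eight, the minimum allowed by (b).

The coupling is not fake because its kernel is non-zero at $z=\zeta$. As a check, keep only $\Phi^2$ and set $\eta=0$. Then (6.2) gives the vertex $\sigma_x^2\Phi^2/p_-$ and the Lorentz correction $2\sigma_x\Phi^2/\partial^+$, both as in [7].

In the variables of section 6.1, $H$ does not contain $p_w$, so $w$ is conserved. The trajectories are null geodesics of the self-dual vacuum metric
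$$ds^2(w)=2dx^+dx^-+2dx\,d\bar x-2\Theta_{xx}(dx^+)^2+4\Theta_{x-}dx^+d\bar x-2\Theta_{--}d\bar x^2 .\tag{6.11}$$
The helicity evolves according to
$$\frac{d\eta}{dx^+}=-\frac{i}{p_-}\,w\partial_w\,\Sigma^2\Theta .$$
It is changed by every field with $\lambda\neq2$. The model therefore cannot be restricted to $\eta=0$, which explains why it does not conflict with [8].

## 7 Conclusion

We have determined whether chiral higher-spin backgrounds admit local classical probes of definite mass. For the chiral theory they do not, whatever the spin and internal structure of the probe. The massive case fails because of a soft pole. The massless case fails because the Weyl algebra has no proper subalgebra of finite codimension.

For the Poisson theory a probe exists, and we found its action exactly. This gives, for that theory, the all-order action asked for in [7]. The resulting geometry is the family of light-cone structures (6.11), labelled by a conserved variable of the particle. As with the field theory itself, the action is complex in Lorentzian signature.

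We have not classified the solutions of (5.5) at $\ell=0$, so other probes of the Poisson theory may exist. Our arguments also leave out systems whose mass is dynamical, and they do not address a non-zero cosmological constant.

## A Notations

We follow the conventions of [7]. The metric is $ds^2=2dx^+dx^-+2dx\,d\bar x$, so that $\partial^\pm=\partial_\mp$, $\partial^x=\partial_{\bar x}$ and $\partial^{\bar x}=\partial_x$. The Poincaré algebra is
$$[J^{ab},P^c]=P^a\eta^{bc}-P^b\eta^{ac},$$
$$[J^{ab},J^{cd}]=J^{ad}\eta^{bc}-J^{bd}\eta^{ac}-J^{ac}\eta^{bd}+J^{bc}\eta^{ad}.$$
On free fields $\Phi^\lambda$ it acts by $P^a=\partial^a$ and $J^{ab}=x^a\partial^b-x^b\partial^a+S^{ab}$, with
$$S^{+a}=0,\qquad S^{x\bar x}=-\lambda,\qquad S^{x-}=\lambda\frac{\partial_{\bar x}}{\partial_-},\qquad S^{\bar x-}=-\lambda\frac{\partial_x}{\partial_-}.$$
The particle bracket is normalized by $[x^i,p_j]=\delta^i_j$.
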